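\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\Sw}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\N}{\mathbb N}
\newcommand{\Op}{\mathsf{Op}}
\newcommand{\Bad}{\mathsf{Bad}}
\newcommand{\code}{\mathsf{code}}
\newcommand{\noop}{\mathit{noop}}
\newcommand{\true}{\mathtt{true}}
\newcommand{\X}{\mathsf X}

\title[The Decidability Border of Timed Language Inclusion]{The Decidability Border of Language Inclusion for Timed Automata with Discrete Data Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
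Quaas proved that inclusion of a visibly one-counter net in a one-clock timed automaton is undecidable. We strengthen this result to two classifications. First, for every fixed visibly pushdown automaton without clocks, the problem is either decidable or $\Pi^0_1$-complete, and one can decide which. For a visibly one-counter net it is undecidable exactly when the untimed language is not regular. Second, for timed automata extended with an arbitrary data structure, inclusion is decidable if and only if emptiness is decidable and every valid inclusion already holds for a finite-state abstraction of the data structure. Both classifications also hold for Metric Temporal Logic.
\end{abstract}

\maketitle

\section{Introduction}

Checking a real-time system $\A$ against a timed automaton $\B$ amounts to deciding the inclusion $L(\A)\subseteq L(\B)$. Alur and Dill showed that this is undecidable in general~\cite{AD94}. Ouaknine and Worrell found that over finite timed words it becomes decidable when $\B$ has a single clock~\cite{OW04}, and also when $\B$ is a formula of Metric Temporal Logic (MTL)~\cite{OW05}. In both results the system has finitely many discrete states.

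Systems with recursion or counters have infinitely many. Reachability stays decidable when a timed automaton is given a stack~\cite{BER95}, but inclusion does not. Correcting a claim in~\cite{EM06}, Quaas proved that inclusion in a one-clock timed automaton is undecidable even for deterministic visibly one-counter nets without clocks~\cite[Theorem~3.1]{Qua15}, and she proved the same for MTL. As far as we know, this is still the strongest negative result. It shows that one class of systems contains hard instances. It leaves open which systems are hard, and whether other data structures behave better.

In this paper we answer the first question for all visibly pushdown automata without clocks, and the second for all data structures. A fixed visibly pushdown automaton has an undecidable inclusion problem exactly when its language contains a certain pattern of five words, and the presence of this pattern is decidable. Every non-regular visibly one-counter net has the pattern, including a net with one location and two letters. For a general data structure, the obvious approach is to search for a finite-state abstraction that satisfies the specification. We prove that if this approach fails on a single valid instance, then the inclusion problem is undecidable. We also exhibit unbounded counters and stacks for which it never fails.

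We build on several earlier ideas. The connection between one-clock specifications and channels with insertion errors is from~\cite{OW05,ADOQW08}, and detecting errors by comparing two lengths is the idea behind~\cite{Qua15}. Simultaneous events are used to encode letters in~\cite{AOW07}. Repeating a space-bounded simulation on unreliable storage is a technique of Mayr~\cite{May03}. Our decidability condition is the mirror image of the pumping property of well-structured languages~\cite{GRV07}, and Lemma~\ref{lem:sep} extends the regular separability of such languages~\cite{CLM18,KM23}. A related pattern of five words occurs in every non-regular deterministic context-free language or in its complement~\cite{JS21}.

\section{Timed Automata over a Data Structure}

We follow the conventions of~\cite{Qua15}. A \emph{timed word} over $\Sigma$ is a non-empty sequence $(a_1,\tau_1)\dots(a_n,\tau_n)$ with $a_i\in\Sigma$ and reals $0\le\tau_1\le\dots\le\tau_n$. Its \emph{untiming} is $a_1\dots a_n$. Each edge of a \emph{timed automaton} reads one letter, compares clocks with natural numbers, and resets some clocks. Acceptance is by final location. We write $c\sqsubseteq d$ if the word $c$ is a scattered subword of $d$.

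A \emph{data structure} is a language $D\subseteq\Op^*$ over a finite set of operations. Its words are the legal operation sequences. A \emph{timed $D$-automaton} $\A$ is a timed automaton in which each edge also carries an element of $\Op\cup\{\noop\}$. The \emph{operation sequence} of a run lists these elements with $\noop$ omitted. The language $L(\A)$ consists of the timed words that have an accepting run with operation sequence in $D$. Timed pushdown automata and timed counter nets are instances. For the latter, $\Op=\{-1,0,1\}^k$, and $D$ consists of the sequences whose partial sums are all non-negative.

For $R\subseteq\Op^*$, let $\A[R]$ be $\A$ with $R$ in place of $D$. If $R$ is regular, a product construction turns $\A[R]$ into an ordinary timed automaton. We call $D$ \emph{effective} if one can decide whether it meets a given regular language. By the region construction~\cite{AD94}, this holds exactly when emptiness of timed $D$-automata is decidable. We write $\A_D$ for the deterministic $D$-automaton over the alphabet $\Op\cup\{\noop\}$ that has one location, has no clocks, and performs each operation that it reads.

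In a \emph{visibly pushdown automaton}~\cite{AM04}, every letter is a call, a return or internal. A call pushes one symbol, a return pops one symbol or finds the stack empty, and an internal letter ignores the stack. A \emph{visibly one-counter net} has a single stack symbol and no emptiness tests. If $\A$ has no clocks, then $U(\A)\subseteq\Sigma^*$ denotes its language as an untimed automaton. Thus $L(\A)$ consists of all timed words with untiming in $U(\A)$.

A \emph{specification} $\B$ is a one-clock timed automaton, a one-clock timed counter net, or an MTL formula. Formulas are built from letters by Boolean connectives and the strict until operators $\mathsf U_I$, and have the pointwise semantics. A timed word \emph{violates} $\B$ if it is not in $L(\B)$. We use the following known result.

\begin{theorem}[{\cite{OW04,OW05}, \cite[Theorem~3.2]{Qua15}}]\label{thm:known}
Given a timed automaton $\A$ and a specification $\B$, one can decide whether $L(\A)\subseteq L(\B)$.
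\end{theorem}

\section{Main Results}

Let $L$ be a language of finite words. A \emph{ladder} for $L$ is an infinite sequence of pairs of words $(u_i,v_i)$ such that
\[
u_iv_i\in L\ \text{ for all }i,\qquad u_iv_j\notin L\ \text{ for all }i<j.
\]
A \emph{pump} for $L$ is a tuple of words $(x,y,z,t,w)$ such that
\[
xy^nzt^nw\in L\ \text{ for all }n\ge0,\qquad xy^nzt^mw\notin L\ \text{ for all }m>n\ge 0.
\]
In a pump, $y$ and $t$ are necessarily non-empty. Every pump gives the ladder $(xy^iz,\,t^iw)$. Infinite subsequences of ladders are ladders, and the quotients $u_i^{-1}L$ of a ladder are pairwise different. So regular languages have no ladder.

In our first result the system is fixed, and only the specification is input.

\begin{theorem}\label{thm:vpa}
Fix a visibly pushdown automaton $\A$ without clocks.
\begin{enumerate}
\item If $U(\A)$ has a pump, then deciding $L(\A)\subseteq L(\B)$ for a given one-clock timed automaton $\B$ is $\Pi^0_1$-complete. The same holds for MTL formulas.
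\item If $U(\A)$ has no pump, then it has no ladder, and $L(\A)\subseteq L(\B)$ is decidable for all specifications $\B$.
\end{enumerate}
Given $\A$, one can decide which case holds in exponential time, and in polynomial time if $\A$ is deterministic.
\end{theorem}

For the class considered in~\cite[Theorem~3.1]{Qua15}, the criterion is simple.

\begin{corollary}\label{cor:net}
Fix a visibly one-counter net $\A$ without clocks. Inclusion of $L(\A)$ in a given one-clock timed automaton is undecidable if and only if $U(\A)$ is not regular. In particular, it is undecidable for the net with one location that increments on $a$ and decrements on $b$.
\end{corollary}

Next we let the system be part of the input, with any number of clocks. The \emph{inclusion problem for $D$} asks whether $L(\A)\subseteq L(\B)$ for a given timed $D$-automaton $\A$ and a given one-clock timed automaton $\B$. We call $D$ \emph{finitely abstractable} if for every positive instance there is a regular language $R\supseteq D$ with $L(\A[R])\subseteq L(\B)$.

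\begin{theorem}\label{thm:general}
Let $D$ be any data structure. The inclusion problem for $D$ is decidable if and only if $D$ is effective and finitely abstractable. If $D$ is effective but not finitely abstractable, the problem is $\Pi^0_1$-complete, even for the fixed system $\A_D$. Both statements remain true, with the same conditions on $D$, if $\B$ ranges over MTL formulas.
\end{theorem}

Ladders and pumps give sufficient conditions for the two cases.

\begin{theorem}\label{thm:criteria}
Let $D$ be effective. If $D$ has no ladder, then $L(\A)\subseteq L(\B)$ is decidable for timed $D$-automata $\A$ and all specifications $\B$. If $D$ has a pump, then the inclusion problem for $D$ is undecidable.
\end{theorem}

The first half extends Theorem~\ref{thm:known} to systems with unbounded data. Sections~\ref{sec:undec} and~\ref{sec:dec} prove Theorem~\ref{thm:criteria}. Section~\ref{sec:vpa} proves Theorem~\ref{thm:vpa} and its corollary, and Section~\ref{sec:general} proves Theorem~\ref{thm:general}.

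\section{Undecidability Results}\label{sec:undec}

\subsection{Channel Machines}

A \emph{channel machine} $\C$ is a finite directed multigraph with an initial state $s_I$ and a different final state $s_F$. Each transition carries a \emph{label}, which is a word, and an action. The action is a send $!m$, a read $?m$, or $\mathit{skip}$, where $m$ ranges over a finite set of messages.

A \emph{computation} is a path $\delta_1\dots\delta_k$ from $s_I$ to $s_F$ together with a strictly increasing map $\mu$ from its sending positions to its reading positions. We require that $\mu(i)>i$ and that $\delta_{\mu(i)}$ reads the message sent by $\delta_i$. Reading positions outside the image of $\mu$ are \emph{insertion errors}. Hence
\begin{equation}\label{eq:errors}
\text{number of insertion errors}=\text{number of reads}-\text{number of sends}.
\end{equation}
The error-free computations are the runs on a perfect fifo channel that is empty at the start and at the end. Their existence is a $\Sigma^0_1$-complete problem, because perfect channels simulate Turing machines~\cite{BZ83}. The label of a computation is the concatenation of the labels along its path, and $L(\C)$ is the set of labels of all computations.

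\subsection{Encoding Computations by Bursts}

A fixed system leaves us no choice of letters, so we recover the transitions from the timestamps. A \emph{burst} of a timed word is a maximal factor whose events have the same timestamp.

\begin{lemma}\label{lem:burst}
Let $\C$ be a channel machine whose transitions have pairwise different, non-empty labels. One can compute a one-clock timed automaton $\B$ such that $L(\C)$ is the set of untimings of the timed words that violate $\B$. One can also compute an MTL formula with this property.
\end{lemma}

\begin{proof}
Call a timed word \emph{valid} if the following conditions hold.
\begin{enumerate}
\item[(a)] Each burst spells the label of a transition, and these transitions form a path from $s_I$ to $s_F$.
\item[(b)] If the transition of the burst at time $\tau$ sends $m$, then there is a burst at time $\tau+1$ whose transition reads $m$.
\end{enumerate}
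A valid word yields a computation, with $\mu$ given by (b).

Conversely, given a computation, we choose times $\tau_1<\dots<\tau_k$ with $\tau_{\mu(i)}=\tau_i+1$. We start with $\tau_1=0$ and maintain $\tau_j<\tau_i+1$ whenever $i\le j<\mu(i)$. If $j=\mu(i)$, put $\tau_j=\tau_i+1$. This exceeds $\tau_{j-1}$ by the invariant. It also preserves the invariant, since all other pending sends come after $i$. If $j$ is not in the image of $\mu$, take $\tau_j$ slightly above $\tau_{j-1}$. Placing the label of $\delta_j$ at time $\tau_j$ gives a valid word.

It remains to define the invalid words. Condition (a) is checked by a deterministic timed automaton that resets its clock at every event and recognises the start of a new burst by a positive clock value. This automaton can be complemented. A second automaton follows the bursts in the same way and guesses one whose transition sends some $m$. From then on it stops resetting the clock. It accepts if the possibly empty word read at clock value $1$ is not the label of a transition that reads $m$. Let $\B$ be the union of the complement of the first automaton with the second.

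For MTL, put $\X_I\psi=(\neg\true)\,\mathsf U_I\,\psi$ and $\mathsf F_I\psi=\true\,\mathsf U_I\,\psi$, omitting $I=[0,\infty)$. For $w=a_1\dots a_r$, the formula
\[
\langle w\rangle=a_1\wedge\X_{[0,0]}\bigl(a_2\wedge\dots\wedge\X_{[0,0]}(a_r\wedge\neg\X_{[0,0]}\true)\cdots\bigr)
\]
says that the remainder of the current burst spells $w$. The formula
\[
\psi\wedge\neg\X_{(0,\infty)}\neg\psi\wedge\neg\mathsf F\X_{(0,\infty)}\neg\psi
\]
says that $\psi$ holds at the start of every burst. From the start of a burst spelling $w$, the operator $\X^{|w|}$ leads to the start of the next burst, if there is one. This suffices to express (a). Given (a), the burst one time unit ahead spells the label $w$ if and only if $\mathsf F_{[1,1]}\langle w\rangle$ holds and $\mathsf F_{[1,1]}\langle w'\rangle$ fails for all longer labels $w'$. So (b) is expressible too, and we negate the conjunction.
\end{proof}

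\subsection{The Reduction}

We arrange that an error-free channel grows at a constant rate while copies of $y$ are read, and shrinks at the same rate while copies of $t$ are read. Every insertion error then costs additional copies of $t$.

\begin{lemma}\label{lem:pump}
Let $L$ be any language with a pump. It is $\Pi^0_1$-hard to decide whether a given one-clock timed automaton accepts all timed words with untiming in $L$. The same holds for MTL formulas.
\end{lemma}

\begin{proof}
Let $(x,y,z,t,w)$ be a pump, and let $\C_0$ be a channel machine, whose labels we ignore. We add a message $\bullet$, a new initial state $s_0$, a state $s_1$ and a new final state $s_2$. For a number $N$ chosen below, the machine $\C$ has the following \emph{steps}.
\[
\begin{array}{llll}
\text{states}&\text{actions}&\text{label}&\\\hline
s_0\to s_I&!{\bullet}&xy^N&\\
s\to s'&!m&y^N&\text{for each transition }s\xrightarrow{!m}s'\text{ of }\C_0\\
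s\to s'&?m\ \,!{\bullet}\ \,!{\bullet}&y^N&\text{for each transition }s\xrightarrow{?m}s'\text{ of }\C_0\\
s\to s'&!{\bullet}&y^N&\text{for each transition }s\xrightarrow{\mathit{skip}}s'\text{ of }\C_0\\
s\to s&?{\bullet}\ \,!{\bullet}\ \,!{\bullet}&y^N&\text{for each state $s$ of }\C_0\\
s_F\to s_1&!{\bullet}&y^Nz&\\\hline
s_1\to s_1&?{\bullet}&t^N&\\
s_1\to s_2&?{\bullet}&t^Nw&
\end{array}
\]
Each step is a path of three transitions through fresh states, padded with $\mathit{skip}$. In step number $j$, these transitions receive $a_j$, $b_j$ and $N-a_j-b_j$ of the $N$ copies of $y$ or $t$. The word $x$ goes to the first transition of its step, and $z$ and $w$ go to the last transitions of theirs.

Since $y$ and $t$ are non-empty, the lengths of the labels are pairwise different affine functions of the parameters $N,a_j,b_j$. Finitely many hyperplanes cannot cover the integer points of the open cone given by $a_j,b_j>0$ and $a_j+b_j<N$. A search therefore finds parameters for which all labels are non-empty and different.

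Consider a computation of $\C$ with $n$ steps from the upper part of the table and $n'$ steps from the lower part. Its label is $xy^{Nn}zt^{Nn'}w$. Every upper step has one more send than it has reads, and every lower step has one read and no send. By~\eqref{eq:errors}, there are exactly $n'-n$ insertion errors. So $n'\ge n$, and the label is in $L$ if and only if the computation is error-free.

Deleting all actions on $\bullet$ from an error-free computation of $\C$ gives one of $\C_0$. Conversely, $\C$ can follow an error-free computation of $\C_0$. Before each read, it removes the copies of $\bullet$ at the head of the channel by the loop at the current state. At the end only copies of $\bullet$ remain, and the lower steps remove them.

Thus $L(\C)\cap L=\emptyset$ if and only if $\C_0$ has no error-free computation. Now apply Lemma~\ref{lem:burst}.
\end{proof}

\section{Decidability Result}\label{sec:dec}

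For a timed $D$-automaton $\A$ and a specification $\B$, let $\Bad(\A,\B)$ be the set of operation sequences of accepting runs of $\A[\Op^*]$ on timed words that violate $\B$. For every $R\subseteq\Op^*$,
\begin{equation}\label{eq:bad}
L(\A[R])\subseteq L(\B)\iff R\cap\Bad(\A,\B)=\emptyset .
\end{equation}
We show that $\Bad(\A,\B)$ has no ladder, and that disjoint languages without ladders can be separated by a regular language.

\subsection{Violations of a Specification}

This subsection uses the region encoding of~\cite{OW04,Qua15}. An \emph{obligation} consists of a location, one clock value, and a possibly empty vector of counters. Clock values grow with time, and at each event every obligation is replaced by a finite set of obligations. A timed word \emph{meets} an obligation if this can be done so that only \emph{safe} locations remain at the end.
\begin{itemize}
\item If $\B$ is an automaton or a net, obligations are its states. Each is replaced by all its successors, and the non-final locations are safe.
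\item If $\B$ is a formula, obligations are the states of a one-clock alternating timed automaton for $\neg\B$, which exists by~\cite{OW05}. Each is replaced by some minimal model of its transition formula, and the accepting locations are safe.
\end{itemize}
In both cases, a timed word violates $\B$ exactly when it meets the initial obligations. The permitted replacements depend on the clock only through comparisons with constants. Each new obligation keeps the clock value or has value $0$.

A \emph{configuration} $\gamma=(\ell,\nu,O)$ consists of a location and a clock valuation of $\A$ and a finite set of obligations. Let $\Bad(\gamma)$ be the set of operation sequences of runs of $\A[\Op^*]$ from $(\ell,\nu)$ to a final location, on possibly empty timed words that meet all obligations in $O$.

Let $\kappa\ge1$ be an integer bounding all constants. The \emph{items} of $\gamma$ are the clocks of $\A$ and the obligations. Each item has a clock value and a \emph{name}, which is the clock itself or the pair of location and counter vector. Define $\code(\gamma)=(\ell,C_\top,C_0,W)$ as follows.
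\begin{itemize}
\item $C_\top$ contains the names of the items with value above $\kappa$.
\item $C_0$ contains the pairs (name, value) of the other items with integer value.
\item The remaining items are grouped by fractional part. Each group gives a set of pairs (name, integer part). The word $W$ lists these sets by increasing fractional part.
\end{itemize}
Compare names and pairs componentwise on counter vectors, and by equality otherwise. A finite set is below another if each of its elements is below some element of the other. We write $(\ell,C_\top,C_0,W)\preceq(\ell,C'_\top,C'_0,W')$ if $C_\top$ is below $C'_\top$, $C_0$ is below $C_0'$, and $W$ is letterwise below a scattered subword of $W'$. By the lemmas of Dickson and Higman, $\preceq$ is a well-quasi-order.

\begin{lemma}\label{lem:mono}
If $\code(\gamma)\preceq\code(\gamma')$, then $\Bad(\gamma')\subseteq\Bad(\gamma)$.
\end{lemma}

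\begin{proof}
Fix an embedding of $W$ into $W'$. Choose an increasing bijection $h$ of $\mathbb R$, with $h(0)=0$ and $h(\tau+1)=h(\tau)+1$, that maps the fractional part of each matched letter of $W'$ to that of the corresponding letter of $W$. Every item of $\gamma$, with value $\theta$, then has a partner in $\gamma'$, with value $\theta'$, such that $\theta=h(\theta')$ or $\theta,\theta'>\kappa$. The partner of a clock is the same clock. The partner of an obligation has the same location and counters at least as large.

Put $g(\tau)=-h(-\tau)$. This map is also increasing, fixes $0$, and commutes with adding integers. For each comparison $\sim$, each integer $k\le\kappa$ and all $\tau,\tau_1,\tau_2\ge0$, we get
\[
\theta'+\tau\sim k\iff\theta+g(\tau)\sim k,\qquad
\tau_2-\tau_1\sim k\iff g(\tau_2)-g(\tau_1)\sim k .
\]
Take a timed word witnessing $u\in\Bad(\gamma')$ and apply $g$ to its timestamps. Every guard keeps its truth value when we start from an item of $\gamma$ instead of its partner. This follows from the first equivalence before a reset, and from the second after it. So the run of $\A$ carries over. The obligations of $\gamma$ are met, since lowering counters can only remove runs of a net. Hence $u\in\Bad(\gamma)$.
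\end{proof}

\begin{lemma}\label{lem:noladder}
$\Bad(\A,\B)$ has no ladder.
\end{lemma}

\begin{proof}
Suppose that $(u_i,v_i)$ is a ladder. The $u_i$ are pairwise different, so we may assume them non-empty. Cut a witness for $u_iv_i$ after the operations $u_i$, and let $\gamma_i$ be the configuration at the cut. Then $v_i\in\Bad(\gamma_i)$ and $u_i\Bad(\gamma_i)\subseteq\Bad(\A,\B)$. There are $i<j$ with $\code(\gamma_i)\preceq\code(\gamma_j)$. Lemma~\ref{lem:mono} gives $u_iv_j\in\Bad(\A,\B)$, a contradiction.
\end{proof}

\subsection{Regular Separation}

As in~\cite{CLM18}, we build a separator from a finitely represented invariant. Here the finite representation comes from Ramsey's theorem.

\begin{lemma}\label{lem:sep}
Let $K$ and $L$ be disjoint languages without ladders. Then some regular language contains $K$ and is disjoint from $L$.
\end{lemma}

\begin{proof}
Say that $u$ \emph{links} $(v,w)$ if $uv\in K$ and $uw\in L$. Let $Z$ be the set of pairs linked by some word. Then $K\times L\subseteq Z$ and $(\varepsilon,\varepsilon)\notin Z$. Also, $(av,aw)\in Z$ implies $(v,w)\in Z$ for every letter $a$.

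Some finite set $F$ of words suffices to link all pairs in $Z$. Otherwise we could choose triples $(u_j,v_j,w_j)$ such that $u_j$ links $(v_j,w_j)$ but no earlier $u_i$ does. For all $i<j$ we would have $u_iv_j\notin K$ or $u_iw_j\notin L$. By Ramsey's theorem, one of the alternatives holds throughout an infinite subsequence, which gives a ladder for $K$ or for $L$.

Let $v\equiv v'$ if $uv\in K\Leftrightarrow uv'\in K$ for all $u\in F$. This equivalence has finitely many classes, and for each $w$, membership of $(v,w)$ in $Z$ depends only on the class $[v]$. Consider the nondeterministic automaton on the classes that has the transitions $[av]\xrightarrow{a}[v]$, the initial states $[v]$ with $v\in K$, and the final state $[\varepsilon]$. It accepts every word of $K$.

We claim that $(v,w)\notin Z$ whenever $w$ is accepted from $[v]$. For $w=\varepsilon$ we have $v\equiv\varepsilon$, and the claim holds. For $w=aw'$, let the first transition be $[av']\xrightarrow{a}[v']$ with $av'\equiv v$. By induction $(v',w')\notin Z$. Hence $(av',aw')\notin Z$, and so $(v,w)\notin Z$. Since $K\times L\subseteq Z$, the automaton accepts no word of $L$.
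\end{proof}

\subsection{Proof of Theorem~\ref{thm:criteria}}

\begin{lemma}\label{lem:algorithm}
Let $D$ be effective. Inclusion of timed $D$-automata in specifications is in $\Pi^0_1$. It is decidable on every class of instances in which $D\cap\Bad(\A,\B)=\emptyset$ implies that some regular $R\supseteq D$ is disjoint from $\Bad(\A,\B)$.
\end{lemma}

\begin{proof}
For regular $R$, we can decide $R\cap\Bad(\A,\B)=\emptyset$ by~\eqref{eq:bad} and Theorem~\ref{thm:known}. By effectiveness we can decide $D\subseteq R$ and membership in $D$. So we can search for a word in $D\cap\Bad(\A,\B)$, which gives the first claim. For the second, we search in parallel for a suitable $R$.
\end{proof}

If $D$ has no ladder, then Lemmas~\ref{lem:noladder} and~\ref{lem:sep} establish the hypothesis of Lemma~\ref{lem:algorithm} for all instances. If $D$ has a pump, then so has $U(\A_D)$, and Lemma~\ref{lem:pump} applies. This proves Theorem~\ref{thm:criteria}.\qed

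\begin{example}
Consider any number of counters with increments, resets, zero tests, and decrements that leave the value $0$ unchanged. A sequence is legal if all its zero tests succeed. Whatever is legal from a vector is legal from all smaller vectors, so Dickson's lemma excludes ladders. It also gives effectiveness: a search of the product with a finite automaton may stop at any node that dominates an ancestor with the same state. Hence inclusion is decidable for timed automata with such counters.
\end{example}

\begin{example}\label{ex:pal}
Let $P$ consist of the words $u\#\bar u$, where $u$ is a word over two calls, $\#$ is internal, and $\bar u$ is the mirror image of $u$ written with two corresponding returns. The complement of $P$ is a non-regular visibly pushdown language. Suppose it had a ladder, so that $u_1v_2,u_1v_3,u_2v_3\in P$. If $\#$ occurs in $u_1$, then $v_2=v_3$. Otherwise it occurs in $v_3$, and $u_1=u_2$. Either way $u_2v_2\in P$, a contradiction. So case~(2) of Theorem~\ref{thm:vpa} contains systems that need an unbounded stack.
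\end{example}

\section{The Inclusion Problem for Visibly Pushdown Automata}\label{sec:vpa}

A visibly pushdown automaton can be determinised in exponential time~\cite{AM04}. So let $\A$ be deterministic and complete, with locations $Q$ and stack alphabet $\Gamma$, and put $L=U(\A)$. We write stacks with the top on the left. A return on the empty stack is regarded as popping a symbol $\bot$.

A word is \emph{well-matched} if its calls and returns are balanced like parentheses. A \emph{call block} is a call followed by a well-matched word, and a \emph{return block} is a well-matched word followed by a return. Write $p'\xrightarrow{g}p$ if some call block leads from $p'$ to $p$ and pushes $g$. A state $(p_0,g_1\dots g_n)$ is reachable if and only if there is a chain
\begin{equation}\label{eq:chain}
p_n\xrightarrow{g_n}p_{n-1}\xrightarrow{g_{n-1}}\cdots\xrightarrow{g_1}p_0
\quad\text{with $(p_n,\varepsilon)$ reachable.}
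\end{equation}
A return block $\rho$, read in location $q$, pops one symbol $g\in\Gamma\cup\{\bot\}$. It leads to a location $\rho(q,g)$ that does not depend on the rest of the stack. Two return blocks are \emph{equivalent} if they induce the same map. Every word is a product of return blocks followed by a word without unmatched returns.

A \emph{certificate} consists of locations $p,q,r$ and stacks $\alpha,\beta$ with $|\beta|>|\alpha|$ such that the following conditions hold.
\begin{enumerate}
\item[(C1)] Some word $x$ leads from the initial state to $(p,\alpha)$, and some well-matched word $z$ leads from $p$ to $q$.
\item[(C2)] Some product $y$ of call blocks leads from $p$ to $p$ and pushes $\beta$.
\item[(C3)] Some product $t$ of $|\beta|$ return blocks leads from $(q,\beta)$ to $(q,\varepsilon)$, from $(q,\alpha)$ to $(r,\varepsilon)$, and from $(r,\varepsilon)$ to $(r,\varepsilon)$.
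\item[(C4)] Some word $w$ is accepted from $(q,\alpha)$ and rejected from $(r,\varepsilon)$.
\end{enumerate}

\begin{lemma}\label{lem:cert}
The following are equivalent: $\A$ has a certificate; $L$ has a pump; $L$ has a ladder.
\end{lemma}

\begin{proof}
Given a certificate, $xy^nzt^m$ leads to $(q,\alpha)$ if $m=n$, and to $(r,\varepsilon)$ if $m>n$. So $(x,y,z,t,w)$ is a pump, and a pump gives a ladder. It remains to turn a ladder $(u_i,v_i)$ into a certificate.

\emph{Passing to a limit.} Let $u_i$ lead to $(p^i_0,\sigma_i)$ with $\sigma_i=g^i_1\dots g^i_{n_i}$, and choose locations $p^i_d$ as in~\eqref{eq:chain}. These states are pairwise different, so $n_i\to\infty$. By a diagonal argument, we pass to a subsequence in which $p^i_0=p_0$ for all $i$, and in which for each $d\ge1$ the pair $(p^i_d,g^i_d)$ is eventually equal to some $(p_d,g_d)$. Then $p_d\xrightarrow{g_d}p_{d-1}$ for all $d\ge1$.

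Write $v_i=\rho^i_1\dots\rho^i_{m_i}v_i'$, where the $\rho^i_d$ are return blocks and $v_i'$ has no unmatched returns. The word $v_i$ is accepted from $(p_0,\sigma_i)$ and rejected from $(p_0,\sigma_{i-1})$, and it inspects only the top $m_i$ symbols. The common prefixes of $\sigma_{i-1}$ and $\sigma_i$ have lengths tending to infinity, so $m_i\to\infty$. Passing to a further subsequence, we may assume that for each $d$ the blocks $\rho^i_d$ are eventually equivalent to a fixed block $\rho_d$.

Let $q_d$ be the location reached on $\rho_1\dots\rho_d$ from $(p_0,g_1\dots g_d)$, and let $r^i_d$ be the location reached on the same word from $(p_0,\sigma_i)$. In the second run the stack is empty after $d\ge n_i$ blocks. So if $r^i_d=r^j_d$ for some $d\ge n_i,n_j$, then equality holds for all larger $d$. It follows that the sequences $(r^i_d)_d$ fall into at most $|Q|$ classes under eventual equality. We pass to a subsequence within one class, renumber it, and put $r_d=r^1_d$.

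\emph{Choosing the certificate.} Let $(p,q,r)$ be a triple that equals $(p_d,q_d,r_d)$ for infinitely many $d$, and call these depths \emph{good}. Choose, in this order,
\begin{itemize}
\item a good depth $d\ge n_1$;
\item an index $j>1$ with $n_j,m_j\ge d$ such that, for all $1\le k\le d$, we have $(p^j_k,g^j_k)=(p_k,g_k)$ and $\rho^j_k$ is equivalent to $\rho_k$;
\item a good depth $e>n_j$ with $r^j_e=r_e$.
\end{itemize}
Put
\[
\alpha=g^j_{d+1}\dots g^j_{n_j},\quad \beta=g_{d+1}\dots g_e,\quad
t=\rho_{d+1}\dots\rho_e,\quad w=\rho^j_{d+1}\dots\rho^j_{m_j}v'_j .
\]
Then $|\beta|>|\alpha|$. The state $(p,\alpha)$ is reachable by the chain~\eqref{eq:chain} for $u_j$. Let $z$ consist of call blocks for the chain from $p_d$ to $p_0$, followed by $\rho_1\dots\rho_d$. This word is well-matched and leads from $p$ to $q$, which gives (C1). The chain from $p_e$ to $p_d$ gives (C2).

The first part of (C3) holds because $q_d=q_e=q$. The third holds because $d\ge n_1$ and $r_d=r_e=r$. For the second, note that $\rho_1\dots\rho_d$ leads from $(p_0,\sigma_j)$ to $(q,\alpha)$, and $t$ continues to $(r^j_e,\varepsilon)=(r,\varepsilon)$.

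Finally, just before reading the suffix $w$, the accepting run on $u_jv_j$ is in $(q,\alpha)$ and the rejecting run on $u_1v_j$ is in $(r,\varepsilon)$. This gives (C4).
\end{proof}

\begin{lemma}\label{lem:ptime}
The existence of a certificate is decidable in polynomial time.
\end{lemma}

\begin{proof}
We try all $p,q,r$ for which a well-matched word leads from $p$ to $q$. Three nondeterministic finite automata, reading $\alpha$ from the top, check the other conditions.

The first follows~\eqref{eq:chain} backwards and accepts if $(p,\alpha)$ is reachable.

The second has the state set $Q^4$ and checks (C2) and (C3). On reading $g\in\Gamma\cup\{\bot\}$, it guesses the next symbol $b$ of $\beta$ and moves
\[
(p',q_1,q_2,q_3)\longrightarrow\bigl(p'',\rho(q_1,b),\rho(q_2,g),\rho(q_3,\bot)\bigr),
\]
where $p''\xrightarrow{b}p'$ and $\rho$ is any return block. It accepts $\alpha$ if, for some $k\ge1$, the word $\alpha\bot^k$ leads from $(p,q,q,r)$ to $(p,q,r,r)$.

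The third checks (C4). It starts in $(q,r)$, and on reading $g$ it moves from $(q_1,q_2)$ to $(\rho(q_1,g),\rho(q_2,\bot))$ for any return block $\rho$. It accepts $\alpha$ if some prefix of $\alpha\bot^\omega$ leads to a pair $(q_1,q_2)$ for which some word without unmatched returns is accepted from $q_1$ and rejected from $q_2$.

All transitions and accepting states are found by pushdown reachability in products of at most three copies of $\A$. So the three automata can be built, and their intersection tested for emptiness, in polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vpa}]
Regard $L$ as a data structure with $\Op=\Sigma$. It is effective because it is context-free. The automaton $\A_L$ without its $\noop$ edge accepts $L(\A)$. Case~(1) follows from Lemmas~\ref{lem:pump} and~\ref{lem:algorithm}. Case~(2) follows from Lemma~\ref{lem:cert} and Theorem~\ref{thm:criteria}. The last assertion follows from Lemmas~\ref{lem:cert} and~\ref{lem:ptime}.
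\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:net}]
Let $L=U(\A)$ for a possibly nondeterministic net $\A$. If $L$ is regular, it has no ladder. Otherwise choose words $u_0,u_1,\dots$ with pairwise different quotients. For each $u_i$, record the largest counter value with which it reaches each location, or $-1$ if it does not reach that location. The quotient $u_i^{-1}L$ depends monotonically on this vector. By Dickson's lemma we may therefore assume that the quotients increase strictly. For $j\ge1$, choose $v_j\in u_j^{-1}L\setminus u_{j-1}^{-1}L$. This is a ladder, and Theorem~\ref{thm:vpa} applies. The net with one location has the pump $(\varepsilon,a,\varepsilon,b,\varepsilon)$.
\end{proof}

\begin{remark}
No decidable criterion exists for general one-counter automata. Let $\Sigma=\{a,b\}$ and let $L_0\subseteq\Sigma^*$ be a one-counter language. The one-counter language $L_0\#\Sigma^*\cup\Sigma^*\#\{a^nb^m\mid m\le n\}$ is regular if $L_0=\Sigma^*$. If some $u$ is not in $L_0$, it has the pump $(u\#,a,\varepsilon,b,\varepsilon)$. Whether $L_0=\Sigma^*$ is undecidable~\cite{Iba79}.
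\end{remark}

\section{The Inclusion Problem for Arbitrary Data Structures}\label{sec:general}

We start from one valid inclusion that has no finite abstraction, and describe its set of bad sequences by a machine with insertion errors. We then allow this machine to shorten its memory whenever it has simulated a Turing machine $\T$ to the end. If $\T$ does not halt, the new option gains nothing. If $\T$ halts, the memory can be kept bounded, and the machine accepts a regular superset of the bad sequences.

\subsection{Sweeping Machines}

A \emph{sweeping machine} $\Sw$ has finitely many states, among them $p_I$ and $p_F$, a non-empty finite alphabet $M$, and finitely many edges $(p,a,\varrho,p')$. Here $a\in\Op\cup\{\varepsilon\}$, and $\varrho\subseteq M^*\times M^*$ is a rational relation, given by a finite transducer. Such an edge allows the step
\[
(p,c)\xrightarrow{a}(p',c')\quad\text{if $(d,c')\in\varrho$ for some $d\sqsupseteq c$.}
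\]
We call $c$ the \emph{content} and the additional letters of $d$ \emph{insertions}. The language $L(\Sw)$ consists of the labels of the runs from $(p_I,\varepsilon)$ to $p_F$ with any content.

\begin{lemma}\label{lem:tosweep}
If $\B$ is a one-clock timed automaton or an MTL formula, then $\Bad(\A,\B)$ is the language of a sweeping machine.
\end{lemma}

\begin{proof}
We treat $\noop$ as an ordinary operation and erase it from the labels at the end. Then $\Bad(\A,\B)$ consists of the non-empty words in the sets $\Bad(\gamma)$ for initial configurations $\gamma$. One bit in the state excludes the empty word.

There are no counters, so there are finitely many names. We represent a code $(\ell,C_\top,C_0,W)$ by keeping $(\ell,C_\top,C_0)$ in the state and $W$ as the content. Every relation is restricted to contents that form a code together with the state. This means that each clock of $\A$ occurs exactly once, which is a regular condition. From $p_I$, the machine moves to the initial codes, all of which have $W=\varepsilon$. There are three further kinds of edges.

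\emph{Delays} have the label $\varepsilon$. If $C_0\neq\emptyset$, its items of value $\kappa$ move to $C_\top$, its other items (if any) form a new first letter of $W$, and $C_0$ becomes empty. If $C_0=\emptyset$ and $W\ne\varepsilon$, the last letter of $W$ is removed and becomes $C_0$, with its integer parts increased by one. Iterating these moves produces exactly the codes reached by letting time pass.

\emph{Events} follow an edge of $\A$ and are labelled by its operation. The code determines the truth of all guards. Within $C_\top$, $C_0$ and each letter of $W$, the obligations are replaced by permitted successors. All items that are reset move to $C_0$ with value $0$, and empty letters are deleted. A transducer does this letter by letter, checking the guard of $\A$ and the new state on the way.

\emph{Final edges} have the label $\varepsilon$. They lead to $p_F$ if $\ell$ is final and all obligations are in safe locations.

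The runs without insertions produce exactly the desired words. By Lemma~\ref{lem:mono}, $\Bad(\gamma)$ depends only on $\code(\gamma)$, and insertions into $W$ can only shrink it. So, by backward induction along any accepting run, the label of the remaining run lies in the set $\Bad$ of the current code. Hence insertions add no words.
\end{proof}

\begin{lemma}\label{lem:fromsweep}
From a sweeping machine $\Sw$ one can compute a one-clock timed automaton $\B$ with $\Bad(\A_D,\B)=L(\Sw)$, and also an MTL formula with this property.
\end{lemma}

\begin{proof}
We build a channel machine with an additional message $\#$. It first sends $\#$. To follow an edge $(p,a,\varrho,p')$, it takes a $\mathit{skip}$ transition labelled $a$. It then runs the transducer for $\varrho$, reading its input from the channel and sending its output, and finishes with $?\#\ !\#$. From $p_F$ it may read any word over $M$, read $\#$, and stop. All other labels are empty.

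A complete path through $k$ edges sends a word $c_0\#\dots c_k\#$ with $c_0=\varepsilon$, and reads a word $d_0\#\dots d_k\#$. The pair $(d_{i-1},c_i)$ belongs to the relation of the $i$th edge. The message $\#$ is sent and read equally often, so any map $\mu$ must match its occurrences in order. This forces $c_i\sqsubseteq d_i$ for all $i$. Conversely, such embeddings define a map $\mu$, because $c_i\#$ is sent before the reading of $d_i\#$ begins. So the channel machine has the language $L(\Sw)$.

Now append $\noop^j$ to the label of the $j$th transition, for $j=1,2,\dots$. The labels become non-empty and pairwise different, and Lemma~\ref{lem:burst} gives $\B$.
\end{proof}

\subsection{Shortening the Content}

\begin{lemma}\label{lem:rich}
Let $g,r\ge1$. Every word of length at least $g^r$ with at most $r$ different letters has a factor that consists of $g$ non-empty parts with the same set of letters.
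\end{lemma}

\begin{proof}
Cut the word into $g$ parts of length at least $g^{r-1}$. If each part has $r$ different letters, as is the case for $r=1$, we are done. Otherwise apply induction to a part with fewer letters.
\end{proof}

\begin{lemma}\label{lem:short}
From a sweeping machine $\Sw$ and a Turing machine $\T$ one can compute a sweeping machine $\Sw_\T$ with the following properties.
\begin{enumerate}
\item If $\T$ does not halt on the blank tape, then $L(\Sw_\T)=L(\Sw)$.
\item If $\T$ halts on the blank tape, then $L(\Sw)\subseteq R\subseteq L(\Sw_\T)$ for some regular language $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\T$ have a one-way infinite tape with blank symbol $\square$. We write a configuration of $\T$ on $k$ cells as a word of length $k$ over an alphabet disjoint from $M$, in which one letter also carries the head and the state. For $k\ge1$, let $\zeta_k$ be the initial configuration on $k$ cells. The brackets $[$ and $]$ are two further new letters. For each non-empty $\Lambda\subseteq M$, let $e_\Lambda$ list the letters of $\Lambda$ once each.

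For every state $p$ of $\Sw$ and every such $\Lambda$, add states $p_\Lambda,p'_\Lambda$ and five edges labelled $\varepsilon$. In their relations, $c_1$ and $c_2$ range over $M^*$.
\[
\begin{array}{llll}
\text{(i)}&p\to p_\Lambda&c_1\,c\,c_2\mapsto c_1[\square^{|c|}]c_2&\text{for }c\in\Lambda^*,\\
\text{(ii)}&p_\Lambda\to p'_\Lambda&c_1[\square^k]c_2\mapsto c_1[\zeta_k]c_2&\text{for }k\ge1,\\
\text{(iii)}&p'_\Lambda\to p'_\Lambda&c_1[\zeta]c_2\mapsto c_1[\zeta']c_2&\text{if $\T$ steps from $\zeta$ to $\zeta'$ and }|\zeta'|=|\zeta|,\\
\text{(iv)}&p'_\Lambda\to p_\Lambda&c_1[\zeta]c_2\mapsto c_1[\square^{|\zeta|-1}]c_2&\text{if $\zeta$ is a halting configuration},\\
\text{(v)}&p_\Lambda\to p&c_1[\square^k]c_2\mapsto c_1\,e_\Lambda^k\,c_2&\text{for }k\ge0.
\end{array}
\]
These relations are rational. A \emph{round} is a use of (ii), any number of uses of (iii), and a use of (iv). A \emph{detour} is a use of (i), any number of rounds, and a use of (v).

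(1) Inside a detour, the content has exactly one pair of brackets both before and after each insertion. So insertions act separately on the three parts delimited by the brackets. Suppose that $\T$ does not halt. Then every round has an insertion between the brackets, since otherwise it would be a halting computation of $\T$. This insertion compensates for the cell removed by (iv). So a detour that starts with $c_1cc_2$ ends with a word $c_1'e_\Lambda^kc_2'$, where $c_1\sqsubseteq c_1'$, $c_2\sqsubseteq c_2'$ and $k\ge|c|$. Since $c\sqsubseteq e_\Lambda^{|c|}$, the whole detour has the effect of an insertion. Deleting all detours from an accepting run of $\Sw_\T$ therefore leaves an accepting run of $\Sw$. The other inclusion is immediate.

(2) Suppose that $\T$ halts within $k_0\ge1$ cells. Put $g=|M|k_0+1$ and $H=g^{|M|}$. By Lemma~\ref{lem:rich}, every word over $M$ of length at least $H$ has a factor $c$ made of $g$ non-empty parts with the same set $\Lambda$ of letters. Taking at most one letter from each part shows that $e_\Lambda^{k_0}$ is a proper subword of $c$. A detour with $|c|-k_0$ rounds and no insertions replaces $c$ by $e_\Lambda^{k_0}$. By repeating this, $\Sw_\T$ can replace any content, at any state of $\Sw$, by a subword of length less than $H$.

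Consider the finite automaton whose states are the pairs $(p,c)$ with $p$ a state of $\Sw$, $c\in M^*$ and $|c|<H$. For $a\in\Op\cup\{\varepsilon\}$, it has an $a$-transition from one pair to another if $\Sw_\T$ has a run labelled $a$ between them. It starts in $(p_I,\varepsilon)$ and accepts in the pairs $(p_F,c)$. Its language $R$ is contained in $L(\Sw_\T)$.

This automaton can follow every run of $\Sw$ while holding a subword of the current content. Indeed, a step of $\Sw$ that is possible from a content is possible from each of its subwords, and detours then shorten the result. Hence $L(\Sw)\subseteq R$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

If $D$ is not effective, then inclusion is already undecidable for a specification with empty language. So let $D$ be effective. By~\eqref{eq:bad} and Lemmas~\ref{lem:tosweep} and~\ref{lem:fromsweep}, $D$ is finitely abstractable if and only if the following holds:
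\begin{center}
if $L(\Sw)\cap D=\emptyset$ for a sweeping machine $\Sw$, then $L(\Sw)$ avoids some regular superset of $D$.
\end{center}
In that case Lemmas~\ref{lem:tosweep} and~\ref{lem:algorithm} give decidability, both for one-clock timed automata and for MTL.

Otherwise fix a machine $\Sw$ for which the condition fails. Then $L(\Sw)\cap D=\emptyset$. Every regular $R\supseteq L(\Sw)$ meets $D$, since otherwise its complement would be a regular superset of $D$ that avoids $L(\Sw)$. By Lemma~\ref{lem:short}, $L(\Sw_\T)\cap D=\emptyset$ if and only if $\T$ does not halt. Lemma~\ref{lem:fromsweep} turns $\Sw_\T$ into an automaton or formula $\B$ such that $L(\A_D)\subseteq L(\B)$ if and only if $\T$ does not halt. Membership in $\Pi^0_1$ is part of Lemma~\ref{lem:algorithm}.\qed

\medskip
For context-free data structures, neither ladders nor pumps can replace the criterion of Theorem~\ref{thm:general}.

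\begin{example}
Let $D$ be the complement of the deterministic context-free language
\[
P_1=\{a^pb^nc^md^r\mid m>n,\ p+m=n+r\}.
\]
Then $D$ has the ladder $(a^ib^i,c^id^i)$. However, every infinite $K\subseteq P_1$ has a ladder too. To see this, choose different words of $K$ such that each of the four exponents is constant or strictly increasing. Cut them as $u_iv_i$ after the first block whose exponent increases. For $i<j$, the words $u_iv_j$ and $u_jv_j$ differ in exactly one exponent, so $u_iv_j\notin P_1$. By Lemma~\ref{lem:noladder}, every set $\Bad(\A,\B)$ disjoint from $D$ is therefore finite. So inclusion for $D$ is decidable by Lemma~\ref{lem:algorithm}.
\end{example}

\begin{example}
Let $D$ be the complement of
\[
P_2=\{a^{k_1}b\dots a^{k_r}b\mid r\ge1,\ k_r=0,\ k_{i+1}\ge k_i-1\text{ for all }i<r\}.
\]
A one-counter automaton accepts $D$ by guessing a violation. A sweeping machine accepts $P_2$ by storing, in unary, the length of the current block and the number of letters that this block still needs. Insertions only raise these demands. The language $P_2$ is not regular, because the shortest completions of the words $a^k$ have unbounded length. Since $D$ is the only superset of $D$ that avoids $P_2$, inclusion for $D$ is undecidable.

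Yet $D$ has no pump $(x,y,z,t,w)$. If $t\in a^+$, the words $xzt^mw$ have boundedly many blocks but arbitrarily long ones, which is impossible in $P_2$. If $t$ contains $b$, then $xy^3zt^3w$ ends like $xy^3zt^4w\in P_2$, and all its pairs of adjacent blocks occur in that word. So it lies in $P_2$ as well.
\end{example}

\section{Conclusion and Open Problems}

We have determined the data structures for which timed automata can be checked against one-clock timed automata and MTL. Among those with a decidable emptiness problem, they are exactly the ones for which finite-state abstraction is complete. For a fixed visibly pushdown automaton without clocks, the border is given by a decidable pattern, and the undecidability found in~\cite{Qua15} holds for each non-regular visibly one-counter net.

Theorem~\ref{thm:general} also classifies every fixed pushdown automaton without clocks whose language is invariant under inserting and deleting some letter, since such an automaton is equivalent to one of the form $\A_D$. We have not classified fixed pushdown automata that are neither of this kind nor visibly pushdown, nor fixed systems with clocks. Our reductions use simultaneous events, which the model of~\cite{Qua15} allows. We do not know whether Theorem~\ref{thm:vpa} remains true over strictly monotonic timed words.

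\end{document}
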